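\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gf}{\mathrm{GF}}
\newcommand{\pg}{\mathrm{PG}}
\newcommand{\h}{\mathsf{H}}
\newcommand{\q}{\mathsf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}

\title[Short non-existence proofs for ovoids]{Short non-existence proofs for ovoids of
hyperbolic quadrics and Hermitian polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show by a single double count that $\q^+(2n+1,q)$ has no ovoid when $q$ is even and $n\ge 4$,
and by a short dimension argument that $\h(5,4)$ has no ovoid. A further count recovers the bounds
of Klein type due to Bamberg, De Beule and Ihringer. No tight sets, classification results or
machine computations are needed.
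\end{abstract}

\maketitle

\section{Introduction}

An \emph{ovoid} of a finite polar space is a set of points that has exactly one point on each
generator. The study of their existence goes back to Thas \cite{Thas}, and all known examples live
in spaces of small rank. Bamberg, De Beule and Ihringer \cite{BDI} used weighted tight sets to
reprove two non-existence theorems and to sharpen a third. Our purpose is to obtain these results
by simpler means.

Blokhuis and Moorhouse \cite{BM} proved that $\q^+(2n+1,q)$ has no ovoid for $q$ even and $n\ge4$,
by computing $p$-ranks. Cooperstein \cite{Cooperstein} gave a proof with twisted tensor products.
Both arguments come down to the following. If $q=2^h$, then the Frobenius map factorises the
$(q-1)$-st power of the bilinear form of $\q^+(9,q)$, so the matrix of its values has rank at most
$10^h$; an ovoid would give a submatrix $J-I$ of order $16^h+1$. The proof in \cite{BDI} is a
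parity argument, which rests on a synthetic analysis of $q^2+1$ lines and three generators of
$\q^+(7,q)$. Ours (Section~\ref{sec:q9}) is also a parity argument. It uses only the pigeonhole
principle and the fact that a quadratic without a repeated root has $0$ or $2$ roots. It is about
as long as the rank argument in its most compressed form, but it needs no ranks, tensor products or
field automorphisms.

For $\h(5,4)$ the rank method narrowly fails. An ovoid would have $33$ points, while the bound of
Moorhouse \cite{Moorhouse} allows $36$ pairwise non-collinear points, and its refinement by Arslan
and Sin \cite{AS} allows $35$. De Beule and Metsch \cite{DM} excluded ovoids by means of the
classification of the ovoids of $\h(3,4)$. The proof in \cite{BDI} uses instead an explicit weighted
tight set, given on the $34$ point orbits of a group of order $144$. We start from the binary code
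that underlies the rank bounds, and show that the two dimensions left unused by an ovoid already
lead to a contradiction (Section~\ref{sec:h54}).

Finally, Klein \cite{Klein} showed by repeated projection that $\h(2d-1,q^2)$ has no ovoid for
$d>q^3+1$. This was improved in \cite{BDI} to $d>q^3-q^2+2$, with the analogous bound $d>q^2-q+3$
for $\q^+(2d-1,q)$. We keep Klein's induction and replace the tight set of \cite{BDI} by one
equation (Section~\ref{sec:klein}).

\section{Background}

Let $\cP$ be the hyperbolic quadric $\q^+(2d-1,q)$ or the Hermitian polar space $\h(2d-1,q^2)$.
Both have rank $d$. We use the word \emph{singular} for the Hermitian form as well as for the
quadratic form, and we identify a point with a vector that spans it. Two points of $\cP$ are
orthogonal precisely when some generator contains both. Hence distinct points of an ovoid $\cO$ are
never orthogonal. Counting incident pairs of points of $\cO$ and generators gives the usual ovoid
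numbers (see \cite{HT}):
\[
|\cO|=q^{d-1}+1 \ \text{ for } \q^+(2d-1,q),\qquad |\cO|=q^{2d-1}+1 \ \text{ for } \h(2d-1,q^2).
\]
If $T$ is a totally singular subspace of vector dimension $i<d$, then $T^\perp/T$ carries a polar
space of the same type and of rank $d-i$. The next lemma is standard; compare \cite[\S2]{Kantor}.

\begin{lemma}\label{lem:project}
Let $\cO$ be an ovoid of $\cP$, and let $T$ be a totally singular subspace that is not a generator.
If $T$ contains a point of $\cO$, then this is the only point of $\cO$ in $T^\perp$. Otherwise,
projection from $T$ maps $\cO\cap T^\perp$ bijectively onto an ovoid of $T^\perp/T$.
\end{lemma}

\begin{proof}
The first claim holds because distinct points of $\cO$ are not orthogonal. The generators of
$T^\perp/T$ are the spaces $G/T$, where $G$ is a generator on $T$. Each such $G$ lies in $T^\perp$
and contains exactly one point of $\cO$. Two points of $\cO\cap T^\perp$ with the same image lie in
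a common generator, and so they coincide.
\end{proof}

In particular, if there is no ovoid in some rank, then there is none in any larger rank.

\section{The non-existence of ovoids of $\q^+(9,q)$, $q$ even}\label{sec:q9}

Let $q$ be even. For $x,y\in\gf(q)^4$ put
\[
\theta(x)=x_1x_2+x_3x_4,\qquad \langle x,y\rangle=x_1y_2+x_2y_1+x_3y_4+x_4y_3 .
\]
Then $\langle x,x\rangle=0$, and
\begin{equation}\label{eq:pencil}
\theta(sx+ty)=\theta(x)s^2+\langle x,y\rangle st+\theta(y)t^2 .
\end{equation}
The zeros of $\theta$ correspond to the singular $2\times2$ matrices, so there are $q^3+q^2-q$ of
them.

\begin{theorem}\label{thm:q9}
If $q$ is even and $n\ge4$, then $\q^+(2n+1,q)$ has no ovoid.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:project} we may take $n=4$. Suppose that $\cO$ is an ovoid. Two of its points span
a hyperbolic line, whose perp is again of hyperbolic type. So there are coordinates $(a,b,x,y)$,
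with $a,b\in\gf(q)$ and $x,y\in\gf(q)^4$, in which the quadric is $ab=\langle x,y\rangle$ and $\cO$
contains $(1,0,0,0)$ and $(0,1,0,0)$. The $q^4$ points of $\cO$ other than $(0,1,0,0)$ are not
orthogonal to it, so they have the form $(1,\langle x,y\rangle,x,y)$. Let $S$ be the set of these
$q^4$ pairs $(x,y)$. Then $(0,0)\in S$, and non-orthogonality says that
\begin{equation}\label{eq:diff}
\langle x-x',y-y'\rangle\ne0\quad\text{for all distinct }(x,y),(x',y')\in S .
\end{equation}
We count the solutions of $\theta(sx+ty)=0$ with $(s:t)\in\pg(1,q)$ and $(x,y)\in S$.

Fix $(s:t)$. If $sx+ty=sx'+ty'$, then $x-x'$ and $y-y'$ are linearly dependent, so $(x,y)=(x',y')$
by \eqref{eq:diff}. Thus $(x,y)\mapsto sx+ty$ is a bijection from $S$ to $\gf(q)^4$, and there are
$q^3+q^2-q$ solutions. The total is therefore even.

Now fix $(x,y)$. The pair $(0,0)$ gives $q+1$ solutions. Any other pair has
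$\langle x,y\rangle\neq0$ by \eqref{eq:diff}. As $q$ is even, the quadratic \eqref{eq:pencil} then
has no repeated root, and it gives $0$ or $2$ solutions. The total is therefore odd, a
contradiction.
\end{proof}

\begin{remark}\rm
The description of an ovoid by a set with non-singular differences is classical. The coordinates
above were suggested by the closing remark of \cite[\S4]{BDI}, which places the lines used there on
a Segre variety, and an alternative between $0$ and $2$ also drives the proof in that paper. The
bijections $(x,y)\mapsto sx+ty$ are what allow us to dispense with those lines.
\end{remark}

\section{The non-existence of ovoids of $\h(5,4)$}\label{sec:h54}

Let $\cP$ be the point set of $\h(5,4)$, defined on column vectors in $\gf(4)^6$ by the form $y^*z$,
where $y^*$ is the conjugate transpose. In this section, a \emph{line} is a totally singular line;
it has five points.

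Every non-zero element of $\gf(4)$ has norm $1$. So each Hermitian $6\times6$ matrix $A$ defines a
function $z\mapsto z^*Az$ from $\cP$ to $\gf(2)$. For $y\in\cP$, the matrix $yy^*$ defines the
function
\[
g_y(z)=\begin{cases}0&\text{if }z\perp y,\\ 1&\text{otherwise.}\end{cases}
\]
Let $C$ be the $\gf(2)$-span of the functions $g_y$, $y\in\cP$. Its dimension is the number behind
the bound in \cite{AS}, and it is easily found directly.

\begin{lemma}\label{lem:dim}
The space $C$ has dimension $34$.
\end{lemma}

\begin{proof}
Suppose that $A=(a_{ij})$ defines the zero function. Evaluation at the singular vectors
$e_i+\alpha e_j$, with $i\neq j$ and $\alpha\ne0$, gives
$a_{ii}+a_{jj}=\alpha a_{ij}+\overline{\alpha a_{ij}}$. The right hand side is independent of
$\alpha$ only if $a_{ij}=0$. Hence the matrices defining the zero function are exactly $0$ and $I$.

The Hermitian matrices form a $36$-dimensional space over $\gf(2)$, on which the bilinear form
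$\tr(AB)$ is non-degenerate, and $\tr(Ayy^*)=y^*Ay$. So the matrices $yy^*$, $y\in\cP$, span the
perp of $I$, which has dimension $35$. This perp contains $I$, because $\tr(I)=0$. Thus
$\dim C=35-1$.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $f\in C$.
\begin{enumerate}
\item[(a)] On every line, $f$ takes the value $1$ an even number of times.
\item[(b)] If $f(y)=1$, then on some line through $y$ it takes the value $1$ four times.
\end{enumerate}
\end{lemma}

\begin{proof}
A hyperplane contains one or five points of a line. This proves (a) for each $g_y$, and hence for
$f$. For (b), write $f(z)=z^*Az$. In a generator through $y$, the points $u$ with $u^*Ay=0$ form a
line that misses $y$. By (a), this line contains a point $u$ with $f(u)=0$. Then $f(y+\alpha u)=1$
for all $\alpha\in\gf(4)$.
\end{proof}

\begin{theorem}\label{thm:h54}
If $n\ge3$, then $\h(2n-1,4)$ has no ovoid.
\end{theorem}

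\begin{proof}
By Lemma~\ref{lem:project} we may take $n=3$. Suppose that $\cO$ is an ovoid, and let $C_0$ consist
of the functions in $C$ that vanish on $\cO$. The restrictions to $\cO$ of the functions $g_x$,
$x\in\cO$, are the rows of the matrix $J-I$ of order $33$, whose rank is at least $32$. Hence
$\dim C_0\le2$ by Lemma~\ref{lem:dim}.

For $y\in\cP$ define
\[
f_y=g_y+\sum_{x\in\cO\cap y^\perp}g_x\ \in C .
\]
By Lemma~\ref{lem:project}, the perp of a point or of a line contains $1$, $3$ or $9$ points of
$\cO$, always an odd number. In particular the sum above has an odd number of terms, so
\[
f_y(z)\equiv 1+g_y(z)+|\cO\cap y^\perp\cap z^\perp|\pmod 2 .
\]
From this formula we read off three facts:
\[
f_y(z)=f_z(y),\qquad f_y(z)=0\ \text{ if } z\perp y,\qquad f_y\in C_0 .
\]
For the last one, note that $\cO\cap z^\perp=\{z\}$ when $z\in\cO$.

The $f_y$ are not all zero, for otherwise the $33$ functions $g_x$, $x\in\cO$, would span $C$.
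Choose $y,z$ with $f_y(z)=f_z(y)=1$. Since $f_y(y)=f_z(z)=0$, the functions $f_y$ and $f_z$ form a
basis of $C_0$, and an element of $C_0$ is determined by its values at $y$ and $z$.

By Lemma~\ref{lem:lines}(b), there are a line $\ell$ through $y$ and a point $u\in\ell$ such that
$f_z(w)=1$ for all $w\in\ell\setminus\{u\}$. For each such $w$ we have $f_w(z)=1$ and $f_w(y)=0$.
Hence $f_y=f_w$, and so $f_y$ vanishes on $w^\perp$. Every point of $\cP$ is orthogonal to some
point of $\ell$. Therefore $f_y$ vanishes outside $u^\perp$, and in particular $z\in u^\perp$.

Now $z\neq u$, because $u$ is orthogonal to $y$ and $z$ is not. The lines through $z$ span
$z^\perp$, so one of them meets $u^\perp$ only in $z$. On this line $f_y$ takes the value $1$
exactly once, contrary to Lemma~\ref{lem:lines}(a).
\end{proof}

\section{The bounds of Klein type}\label{sec:klein}

We treat the two families together, with the following notation.
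\begin{center}
\begin{tabular}{lcccl}
\hline
Polar space & $s$ & $m$ & $d_0$ & Test space\\
\hline
$\h(2d-1,q^2)$ & $q^2$ & $q^{2d-3}$ & $3$ & a plane with section $\h(2,q^2)$\\
$\q^+(2d-1,q)$ & $q$ & $q^{d-2}$ & $4$ & a solid with section $\q^-(3,q)$\\
\hline
\end{tabular}
\end{center}
Assume $d\ge d_0$, so that $m\ge qs$, with equality for $d=d_0$. Let $\cO$ be an ovoid. It has
$sm+1$ points, and by Lemma~\ref{lem:project} each singular point outside $\cO$ is orthogonal to
$m+1$ of them. A test space $\pi$ is non-degenerate and has $qs+1$ singular points. A point of $\pi$
is orthogonal to one of these if it is singular, and to $q+1$ of them otherwise. We write each
vector as $z=z'+z''$ with $z'\in\pi$ and $z''\in\pi^\perp$.

\begin{lemma}\label{lem:count}
Let $\pi$ be a test space containing exactly $k\ge1$ points of $\cO$. Then the number of $z\in\cO$
for which $z'$ is singular equals
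\[
t=km/q+(s-1)(m/q-1).
\]
\end{lemma}

\begin{proof}
No point of $\cO$ lies in $\pi^\perp$, since $\pi$ meets $\cO$. So $z'\ne0$ for all $z\in\cO$.
Counting the orthogonal pairs $(u,z)$, with $u$ a singular point of $\pi$ and $z\in\cO$, gives
\[
k+(qs+1-k)(m+1)=t+(q+1)(sm+1-t).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:three}
Some test space contains at least three points of $\cO$.
\end{lemma}

\begin{proof}
Let $\ell$ be spanned by two points of $\cO$. The tangent hyperplanes at the singular points of
$\ell$ contain at most $2+(q-1)(m+1)<sm+1$ points of $\cO$. Choose $z\in\cO$ in none of them. The
component of $z$ in $\ell$ is then non-singular, and hence so is its component $w$ in $\ell^\perp$.
In the Hermitian case, take the span of $\ell$ and $w$. In the hyperbolic case, $\ell^\perp$
contains an external line, on which the quadratic form takes every value. By Witt's theorem some
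external line $D$ in $\ell^\perp$ contains $w$, and we take the span of $\ell$ and $D$.
\end{proof}

\begin{theorem}\label{thm:klein}
There is no ovoid of $\h(2d-1,q^2)$ for $d>q^3-q^2+2$, and no ovoid of $\q^+(2d-1,q)$ for
$d>q^2-q+3$.
\end{theorem}

\begin{proof}
Let $\cO$ be an ovoid in rank $d>d_0$, and let $\pi$ be a test space with $k\ge3$ points of $\cO$.
Lemma~\ref{lem:count} gives $t>k$, so some $z\in\cO\setminus\pi$ has $z'$ singular. Then $z''$ is a
singular point in $\pi^\perp$, and so it is not in $\cO$. Project from $z''$. We obtain an ovoid in
rank $d-1$, and the image of $\pi$ is a test space. It contains at least $k+1$ points of the new
ovoid, namely the images of $z$ and of the points of $\cO\cap\pi$.

After $d-d_0$ such steps we reach rank $d_0$, with a test space containing $k\ge 3+d-d_0$ points of
an ovoid. Here $m=qs$, so Lemma~\ref{lem:count} gives $ks+(s-1)^2=t\le qs^2+1$, that is,
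$k\le qs-s+2$. Hence $d\le qs-s+d_0-1$, which is the claim in both cases.
\end{proof}

\end{document}
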